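\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\sep}{\mathrm{sep}}

\begin{document}

\title[A Serre--Swinnerton-Dyer theorem for the quintic]
{A Serre--Swinnerton-Dyer Theorem for the Quintic Threefold at Every Prime $p\ge 7$}
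\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\ge 7$, we find all relations modulo $p$ among the
Yamaguchi--Yau generators of the quintic 3-fold and prove that the Igusa
tower of the mirror quintic is irreducible. It follows that congruent
Calabi--Yau modular forms have congruent weights. This last statement fails
for $p=2,3,5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Congruences between modular forms of level one rest on three theorems, each
valid for every prime $p\ge5$. Swinnerton-Dyer \cite{SD} showed that the
relations modulo $p$ between the $q$-expansions of $E_4$ and $E_6$ are
generated by a single one, which says that the Hasse invariant equals $1$.
Serre \cite{Se} showed that two forms which are congruent modulo $p^m$, and
nonzero modulo $p$, have weights congruent modulo $(p-1)p^{m-1}$. Both
statements reflect Igusa's theorem \cite{Ig68} that the $p$-adic monodromy of
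ordinary elliptic curves is all of $\bZ_p^\times$.

In the Gromov--Witten (GW) theory of the quintic 3-fold, the place of
quasi-modular forms is taken by the ring of Yamaguchi and Yau \cite{YY},
which Movasati \cite{Mo} has developed into a theory of \emph{Calabi--Yau
modular forms}. The study of this ring modulo $p$ has begun only recently
\cite{CEM}. The goal of this article is to prove the three theorems for it
and to find the exact set of exceptional primes.

To state the results, put $\theta=q\frac{d}{dq}$ and $\delta=1-5^5q$. The
Picard--Fuchs equation
\begin{equation}\label{PFq}
\Big(\theta^4-5q\prod_{j=1}^4(5\theta+j)\Big)y=0
\end{equation}
has the solutions $I_0=\sum_{d\ge0}\frac{(5d)!}{(d!)^5}q^d$ and $I_0\log Q$,
where $Q=q+770q^2+\cdots$ is the mirror map. The series $Q$ has integer
coefficients \cite{LY}. Let
\[
I_{1,1}:=\theta\log Q,\qquad W:=I_0^2I_{1,1},
\]
so that $W$ is the Wronskian of these two solutions. The first terms are
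\begin{align*}
I_0&=1+120q+113400q^2+168168000q^3+O(q^4),\\
I_{1,1}&=1+770q+1435650q^2+3225308000q^3+O(q^4),\\
W&=1+1010q+1861650q^2+4119140000q^3+O(q^4).
\end{align*}
We work with the ring
\[
\cR:=\bZ[q,\delta^{-1}][\sx_0^{\pm1},\sx_1,\sx_2,\sx_3,\sy_0^{\pm1},\sy_1],
\]
where the $\sx_j$ are indeterminates of weight $(1,0)$ and the $\sy_j$ are
indeterminates of weight $(0,1)$. The \emph{$q$-expansion}
$\cR\to\bZ[[q]]$ is given by $\sx_j\mapsto\theta^jI_0$ and
$\sy_j\mapsto\theta^jW$. The derivation $\theta$ lifts to $\cR$ by
\eqref{PFq} and \eqref{YY} below. For a prime $p$, let
$h_1,h_2\in\bF_p[q]$ be the truncations of $I_0$ and $W$ below degree $p$,
reduced modulo $p$, and set
\[
A_1:=h_1\sx_0^{p-1},\qquad A_2:=h_2\sy_0^{p-1}.
\]

\begin{theorem}[Main Theorem]\label{main}
Let $p\ge7$ be a prime.
\begin{enumerate}
\item The kernel of the $q$-expansion $\cR/p\to\bF_p[[q]]$ is generated by
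\[
A_1-1,\quad \theta A_1,\quad\theta^2A_1,\quad\theta^3A_1,\quad
A_2-1,\quad\theta A_2.
\]
The field $\bF_p(q,I_0,W)$ is Galois over $\bF_p(q)$ with group
$\bF_p^\times\times\bF_p^\times$.
\item Let $f,f'\in\cR\otimes\bQ$ be homogeneous of weights
$\kappa,\kappa'\in\bZ^2$. Suppose that their $q$-expansions are
$p$-integral, nonzero modulo $p$, and congruent modulo $p^m$, where $m\ge1$.
Then
\[
\kappa\equiv\kappa'\pmod{(p-1)p^{m-1}}.
\]
\item On the ordinary locus of the mirror quintic family over
$\overline{\bF}_p$, the pieces of slopes $0$ and $1$ of the middle
crystalline cohomology have joint monodromy group
$\bZ_p^\times\times\bZ_p^\times$. In other words, the Igusa tower is
irreducible.
\end{enumerate}
\end{theorem}

\begin{remark}
The range of primes is sharp. The group $S_5$ acts freely on the ordered
partitions of a set of size $5d>0$ into five equal parts, so
$I_0\equiv1\pmod{120}$. Part (2) therefore fails for $f=\sx_0$ and $f'=1$
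modulo $8$, $3$ and $5$.
\end{remark}

Igusa's theorem has been extended to moduli of abelian varieties \cite{FC},
to moduli of curves \cite{AP}, and to many Shimura varieties \cite{vHX}.
For a general family, D'Addezio's proof of the parabolicity conjecture
\cite{DA} describes the algebraic monodromy group. It does not give the
image modulo $p$. That image is the subject of the conjectures of Caruso,
F\"urnsinn and Vargas-Montoya \cite{CFV}, which predict that the Galois groups
of the reductions of a $D$-finite series vary uniformly with $p$. Their work
is the closest to ours. They compute the group for several equations of
orders two and three, and part (1) confirms the predicted uniformity for
$I_0$ at every $p\ge7$. For Calabi--Yau equations, the second Hasse invariant
and its relation with the Wronskian appear in \cite{SvS,Yu,BV}.

The difficulty is that $h_1$ and $h_2$ can have multiple zeros. Igusa
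\cite{Ig58} observed that a differential equation of order two forces the
zeros of the Hasse invariant to be simple. An equation of order four only
bounds the multiplicities by three, as in \cite{CFV}, and leaves open whether
$h_1$ is a square or a cube. Squares do occur for other equations. The
truncation of $\sum\binom{2d}{d}^3q^d$ is a square for all
$p\equiv1\pmod4$ \cite{CFV}, and the Ap\'ery series behaves similarly
\cite{CFVZ}. Our main new tool is a differential $\rho$ of order six, built
from the logarithmic derivative of a solution, which has no pole at a double
zero of that solution. If all zeros of $h_1$ were double, then $\rho$ modulo
$p$ would be determined by a cubic polynomial, whatever the size of $p$.
Computing this cubic at the large radius point and at the conifold point
gives incompatible answers. This last step uses numerical data special to the
quintic, and we make no claim about other Calabi--Yau operators.

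Here is the plan of the paper. Section~\ref{sec:frob} recalls the Frobenius
structure and derives the congruences that we need from it. In
Section~\ref{sec:main} we state three key propositions and deduce the Main
Theorem. Section~\ref{sec:structure} studies the Picard--Fuchs equation and
constructs $\rho$. The key propositions are proved in
Section~\ref{sec:proofs}.

\section{The Frobenius structure}\label{sec:frob}

From now on $p\ge7$ and $k=\overline{\bF}_p$. In Section~\ref{sec:crystal}
we state the geometric input. In Section~\ref{sec:eigen} we show that $I_0$
and $W$ come from eigenvectors of Frobenius, and in Section~\ref{sec:hasse}
we identify the two Hasse invariants. These arguments follow the pattern of
Dwork's theory \cite{Dw,Ka73}. Section~\ref{sec:ex} works out the case $p=7$.

\subsection{The crystal}\label{sec:crystal}

Put $q=\psi^{-5}$ and $\Delta=1-(\psi/5)^5$. Until
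Section~\ref{sec:structure}, a prime on a function denotes $d/d\psi$. After
the unknown is multiplied by $\psi^{-1}$, equation \eqref{PFq} becomes
\begin{equation}\label{PFpsi}
(\Delta y'')''-5^{-4}(\psi^3y')'-5^{-5}\psi y=0 .
\end{equation}
A point $\xi\in k$ is called \emph{regular} if $\Delta(\xi)\ne0$, and a
\emph{conifold point} otherwise.

Let $\cA\subset\cO\subset\cC$ be the $p$-adic completions of
$\bZ_p[\psi,\Delta^{-1}]$, of $\bZ_p[\psi]_{(p)}$, and of
$\bZ_p((\psi^{-1}))$. The last two are discrete valuation rings with
uniformizer $p$. All three carry the Frobenius lift
$\sigma\colon\psi\mapsto\psi^p$.

Consider the family $z_1^5+\cdots+z_5^5=\psi z_1\cdots z_5$ over $\cA$. Let
$\cH$ be the part of its third de Rham cohomology fixed by
$\{\zeta\in\mu_5^5:\prod\zeta_i=1\}$. This is the cohomology of the mirror
quintic. We use the following standard facts; see \cite{Ka09} for the family
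and \cite{Ma,BO} for Frobenius.
\begin{itemize}
\item The module $\cH$ has a basis $\omega_0,\dots,\omega_3$, where
$\omega_j\in\mathrm{Fil}^{3-j}$ is the $j$-th Gauss--Manin derivative of the
residue form $\omega_0$. The class $\omega_0$ satisfies \eqref{PFpsi}.
\item Crystalline Frobenius $\Phi\colon\sigma^*\cH\to\cH$ is horizontal and
is divisible by $p^i$ on $\mathrm{Fil}^i$. By Poincar\'e duality, its
determinant is $p^6$ times a unit.
\end{itemize}
Write $p^3\Phi^{-1}\omega_i=\sum_jN_{ij}\,\sigma^*\omega_j$. The second fact
gives
\begin{equation}\label{N}
N=N_0\cdot\mathrm{diag}(1,p,p^2,p^3),\qquad N_0\in\mathrm{GL}_4(\cA).
\end{equation}
By horizontality, the map $V\mapsto NV^\sigma$ preserves the set of
\emph{solution vectors} $(y,y',y'',y''')^t$ of \eqref{PFpsi}.

We also use the genus zero mirror theorem \cite{CdOGP,Gi,LLY}. Let
$D=Q\frac{d}{dQ}$. The Yukawa coupling is
\begin{equation}\label{K}
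K:=\frac{5}{\delta I_0^2I_{1,1}^3}
=5+\sum_{d\ge1}n_d\frac{d^3Q^d}{1-Q^d},
\end{equation}
and the $n_d$ are integers \cite{IP}. A function $I_0f$ solves \eqref{PFq}
if and only if $D^2K^{-1}D^2f=0$; see \cite{ZZ}.

\subsection{Periods as eigenvectors}\label{sec:eigen}

Set
\[
\phi_1:=\psi^{-1}I_0,\qquad\phi_2:=\psi^{-3}W,\qquad T:=\log Q.
\]
Let $V_1$ and $Z$ be the solution vectors of $\phi_1$ and $T\phi_1$, and let
$V_2:=-\frac15V_1\wedge Z$. The vector $V_i$ has entries in $\cC$, and its
first entry is $\phi_i$.

\begin{lemma}\label{eigen}
For $i=1,2$ there is a matrix $M_i$ over $\cA$ with $V_i=M_iV_i^\sigma$. The
entries of its first column generate the unit ideal, and its other columns
are divisible by $p$.
\end{lemma}

\begin{proof}
Extend $\sigma$ to $\cC[T]$ by $T^\sigma=pT+\log(Q(q^p)/Q(q)^p)$. We first
find the solutions of degree at most one in $T$. Elements of $\cC$ can be
expanded in powers of $Q^{1/5}$. Suppose that $f\in\cC$ satisfies
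$D^2K^{-1}D^2f=0$. Then $D^2f=cK$ for a constant $c$. The constant term
shows that $c=0$, so $f$ is constant. If $f=f_0+f_1T$, we apply this first
to $f_1$ and then to $f_0$. Hence the solution vectors of degree at most one
in $T$ form the module $\bZ_pV_1\oplus\bZ_pZ$.

It follows that $NV_1^\sigma=\epsilon V_1$ with $\epsilon\in\bZ_p$, and
$\epsilon$ is a unit by \eqref{N}. Comparing coefficients of $T$ gives
$NZ^\sigma\in p\epsilon Z+\bZ_pV_1$. We take $M_1=\epsilon^{-1}N$ and
$M_2=\epsilon^{-2}p^{-1}\bigwedge^2N$.
\end{proof}

Let $\widetilde H_i\in\cA$ be the top left entry of $M_i$, and let $H_i$ be
its reduction modulo $p$.

\begin{lemma}\label{unitroot}
Modulo $p$, the vector $V_i/\phi_i^p$ is the first column of $M_i$. In
particular, $H_i\equiv\phi_i^{1-p}$. The entries of $V_i/\phi_i$ lie in
$\cO$, and $\lambda_i:=\phi_i/\phi_i^\sigma$ lies in $\cO^\times$. Moreover,
\begin{equation}\label{lambda}
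\lambda_i\in\widetilde H_i+p\widetilde H_i^{-p}\cA+p^2\cO .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is the reduction of $V_i=M_iV_i^\sigma$. It shows that
$\widetilde H_i\in\cO^\times$. On vectors with first entry $1$, consider the
map which sends $v$ to $M_iv^\sigma$ divided by its first entry. This map is
a $p$-adic contraction over both $\cO$ and $\cC$. Its unique fixed point is
$v=V_i/\phi_i$, which is therefore defined over $\cO$. Finally, $\lambda_i$
is the first entry of $M_iv^\sigma$, and modulo $p$ the entries of $v$ lie in
$H_i^{-1}(\cA/p)$. This gives \eqref{lambda}.
\end{proof}

\subsection{The Hasse polynomials}\label{sec:hasse}

\begin{lemma}\label{hasse}
In $\bF_p[[q]]$ we have $I_0^{1-p}=h_1$ and $W^{1-p}=h_2$. The functions
\[
H_1=\psi^{p-1}h_1(\psi^{-5}),\qquad H_2=\psi^{3(p-1)}h_2(\psi^{-5})
\]
are monic polynomials in $\psi$, of degrees $p-1$ and $3(p-1)$.
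\end{lemma}

\begin{proof}
For $I_0$ this is Lucas' congruence for multinomial coefficients, together
with the fact that $p$ divides $(5d)!/(d!)^5$ for $p/5<d<p$.

We know that $H_2\in\bF_p[\psi,\Delta^{-1}]$, so $W^{1-p}$ is a rational
function of $q$. We must exclude a pole at $\delta=0$. By \eqref{K},
\[
\frac{5I_0^2}{W^2}\,\frac{dq}{q\delta}=K\,\frac{dQ}{Q}
=d\log\Big(Q^5\prod_{d\ge1}(1-Q^d)^{-d^2n_d}\Big).
\]
Modulo $p$ this form is fixed by the Cartier operator. It therefore has at
most simple poles on the curve with function field $\bF_p(q,I_0,W)$. This
curve is a tame cover of the $q$-line, so $dq/(q\delta)$ has simple poles
above $\delta=0$. Hence $I_0/W$ is regular there, and so is
$W^{1-p}=h_1(I_0/W)^{p-1}$.

Thus $H_2$ is a polynomial, and $W^{1-p}$ is a polynomial in $q$ of degree at
most $3(p-1)/5$. It agrees with $W$ modulo $q^p$, so it equals $h_2$.
\end{proof}

\subsection{Example}\label{sec:ex}

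For $p=7$ we have $h_1=1+q$ and $h_2=1+2q+3q^3$, so
\[
H_1=\psi(\psi^5+1),\qquad H_2=\psi^3(\psi^{15}+2\psi^{10}+3).
\]
The six zeros of $H_1$ are simple. The polynomial $H_2$ has a triple zero at
the Fermat point $\psi=0$ and fifteen simple zeros. None of the latter is a
zero of $H_1$. By Kummer theory, $I_0$ and $W$ generate an extension of
$\bF_7(q)$ of degree $36$, in agreement with the Main Theorem.

\section{Proof of the Main Theorem}\label{sec:main}

We now reduce the Main Theorem to three statements about the zeros of $H_1$
and $H_2$. Their proofs are given in Section~\ref{sec:proofs}.

\subsection{The two characters}

Let $\cO^{\ur}\subset\cC^{\ur}$ be the completed maximal unramified
extensions of $\cO\subset\cC$. Both $\sigma$ and $d/d\psi$ extend to them.
The equation $x=\lambda_ix^\sigma$ has a unit solution in $\cO^{\ur}$, and
its unit solutions in $\cC^{\ur}$ differ by factors in $\bZ_p^\times$. Hence
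$\phi_i\in\cO^{\ur}$, and the group
$\Gamma:=\Gal(k(\psi)^{\sep}/k(\psi))$ acts by
\[
\gamma(\phi_i)=\chi_i(\gamma)\phi_i,\qquad
\chi_i\colon\Gamma\to\bZ_p^\times.
\]
By Poincar\'e duality, the $F$-crystal with Frobenius matrix $N$ is
isomorphic to $\cH$. The vectors $V_1/\phi_1$ and $V_2/\phi_2$ span the
parts of lowest slope of this crystal and of its exterior square. So, up to
the choice between a character and its inverse, $\chi_1$ and
$\chi_2\chi_1^{-1}$ are the monodromy characters of the pieces of slopes $0$
and $1$. Part (3) of the Main Theorem says that $(\chi_1,\chi_2)$ is
surjective.

To control these characters modulo $p^2$, define
$\beta_i\in k(\psi)^{\sep}$ by
\begin{equation}\label{beta}
\phi_i^{1-p}\equiv\widetilde H_i(1+p\beta_i)\pmod{p^2}.
\end{equation}
Then
\begin{equation}\label{betachi}
\chi_i(\gamma)^{1-p}\equiv1+p\big(\gamma(\beta_i)-\beta_i\big)\pmod{p^2}.
\end{equation}

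\subsection{Three key propositions}

The first two propositions govern the characters modulo $p$.

\begin{proposition}\label{P1}
There is a regular point at which $H_2$ has a simple zero and $H_1$ does not
vanish.
\end{proposition}

\begin{proposition}\label{P2}
The polynomial $H_1$ is not an $\ell$-th power in $k[\psi]$ for any prime
$\ell$. It has a zero at a regular point.
\end{proposition}

The third one detects wild ramification. For a regular point $\xi$, put
$s=\psi-\xi$ and fix an embedding of $k(\psi)^{\sep}$ in $k((s))^{\sep}$.

\begin{proposition}\label{P3}
For $i=1,2$, the element $\beta_i$ lies in $k((s))$ if and only if
$H_i(\xi)\ne0$.
\end{proposition}

\subsection{Proof of the Main Theorem}

\begin{proof}
We start with (3). Suppose that $H_1^{m_1}H_2^{m_2}$ is an $\ell$-th power in
$k(\psi)$ for a prime $\ell$. Proposition~\ref{P1} gives $\ell\mid m_2$, and
Proposition~\ref{P2} then gives $\ell\mid m_1$. Since
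$\phi_i^{1-p}\equiv H_i$ modulo $p$, Kummer theory shows that
$(\chi_1,\chi_2)$ maps onto $(\bF_p^\times)^2$.

Next suppose that $m_1\beta_1+m_2\beta_2\in k(\psi)$ with
$m_1,m_2\in\bF_p$. Proposition~\ref{P3}, at the point given by
Proposition~\ref{P1}, shows that $m_2=0$. At a regular zero of $H_1$ it then
shows that $m_1=0$. By \eqref{betachi}, the pair
$(\chi_1^{1-p},\chi_2^{1-p})$ maps onto
$\big((1+p\bZ_p)/(1+p^2\bZ_p)\big)^2$. A closed subgroup of
$(\bZ_p^\times)^2$ with both surjectivity properties is the whole group.

For (2), put $(m_1,m_2)=\kappa-\kappa'$. By Lemma~\ref{unitroot}, the
expansion of $f$ lies in $\phi_1^{\kappa_1}\phi_2^{\kappa_2}\cO[1/p]$. It is
a unit of $\cC$, so it lies in $\phi_1^{\kappa_1}\phi_2^{\kappa_2}\cO^\times$.
The same holds for $f'$ and $\kappa'$. Hence $\phi_1^{m_1}\phi_2^{m_2}$ is
congruent modulo $p^m$ to an element of $\cO$, and
$\chi_1^{m_1}\chi_2^{m_2}\equiv1\pmod{p^m}$. By (3), both $m_1$ and $m_2$ are
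divisible by the order of the cyclic group $(\bZ/p^m)^\times$.

For (1), the statement about the Galois group follows from (3) and
Lemma~\ref{hasse}. Let $J$ be the ideal generated by the six listed elements.
It lies in the kernel by Lemma~\ref{hasse}. Modulo $J$, the polynomials $h_1$
and $h_2$ are units. For $1\le j\le3$, the element $\theta^jA_1$ is
$-h_1\sx_0^{p-2}\sx_j$ plus terms in $q,\sx_0,\dots,\sx_{j-1}$, and
$\theta A_2$ has the same shape in $\sy_0,\sy_1$. So $\cR/(p,J)$ is a
quotient of
\[
\mathcal S:=\bF_p\big[q,(\delta h_1h_2)^{-1}\big][\sx_0,\sy_0]/(A_1-1,A_2-1).
\]
The ring $\mathcal S$ is free of rank $(p-1)^2$ over
$\bF_p[q,(\delta h_1h_2)^{-1}]$, and $\bF_p(q,I_0,W)$ has degree $(p-1)^2$
over $\bF_p(q)$. Therefore $\mathcal S\to\bF_p[[q]]$ is injective, and so is
$\cR/(p,J)\to\bF_p[[q]]$.
\end{proof}

\subsection{Congruences between Gromov--Witten potentials}

Let $F_g$ be the genus $g$ GW potential of the quintic, including the
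classical terms in genus zero and one. For $g\ge2$, the finite generation
theorem states that
\[
F_g\in I_0^{2g-2}\cdot\bQ\Big[q,\delta^{-1},\frac{\theta I_0}{I_0},
\frac{\theta^2I_0}{I_0},\frac{\theta^3I_0}{I_0},\frac{\theta W}{W}\Big].
\]
It was proved in \cite{GJR17} for $g=2$ and in \cite{CGL,GJR18} in general.
The series $I_{1,1}DF_1$ lies in the same bracketed ring \cite{Zi}, and
$D^3F_0=K$. Since $D=(I_0^2/W)\theta$, the series $D^nF_g$ is the expansion of
an element of weight $(2g-2+2n,-n)$ whenever $2g-2+n>0$. Part (2) gives the
following restriction.

\begin{corollary}
Let $p\ge7$, $2g-2+n>0$ and $2g'-2+n'>0$. Suppose that rational multiples of
$D^nF_g$ and $D^{n'}F_{g'}$ are $p$-integral, nonzero modulo $p$, and
congruent modulo $p^m$. Then $2g\equiv2g'$ and $n\equiv n'$ modulo
$(p-1)p^{m-1}$.
\end{corollary}

\section{Structures of the Picard--Fuchs equation}\label{sec:structure}

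In this section a prime denotes a derivation $\partial$, which is either
$\theta$ or $d/d\psi$. Equations \eqref{PFq} and \eqref{PFpsi} both have the
self-adjoint form $(Py'')''+(Ry')'+Sy=0$, with
\[
(P,R,S)=(\delta,-1250q,-120q)\quad\text{and}\quad
(P,R,S)=(\Delta,-5^{-4}\psi^3,-5^{-5}\psi)
\]
respectively. We write $y=I_0$ in the first case and $y=\phi_1$ in the
second.

\subsection{The Wronskian}

Let $z=Ty$ and $\pi_{ij}=y^{(i)}z^{(j)}-y^{(j)}z^{(i)}$. Then
$\pi:=\pi_{01}$ equals $W$ in the first case and $-5\phi_2$ in the second.
The identity below is a form of a relation in \cite{YY}.

\begin{lemma}\label{wronskian}
We have
\begin{equation}\label{YY}
P\,(y\pi''-2y'\pi'+2y''\pi)+P'y\pi'+Ry\pi=0 .
\end{equation}
For $\partial=d/d\psi$, every entry of $V_2$ is an $\cA$-linear combination
of $\phi_2,\phi_2',\dots,\phi_2^{(4)}$. Moreover, $\phi_2$ is annihilated by
a monic operator of order five over $\cA$.
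\end{lemma}

\begin{proof}
By the differential equation, the left side of
\begin{equation}\label{lagr}
P(\pi_{03}-\pi_{12})+P'\pi_{02}+R\pi_{01}=0
\end{equation}
has derivative zero. Its value at $q=0$ is visibly zero in the first case,
and is $5^{-5}(-10+15-5)=0$ in the second. This proves \eqref{lagr}. Now
\eqref{YY} follows from
\[
\pi'=\pi_{02},\qquad\pi''=\pi_{03}+\pi_{12},\qquad
y\pi_{12}=y'\pi'-y''\pi .
\]
The first two of these relations and \eqref{lagr} express $\pi_{02}$,
$\pi_{03}$ and $\pi_{12}$ through $\pi,\pi',\pi''$. Further,
\[
\pi_{12}'=\pi_{13},\qquad\pi_{13}'=\pi_{23}+\pi_{14},\qquad
\pi_{23}'=\pi_{24},
\]
and $\pi_{i4}$ is an $\cA$-linear combination of $\pi_{i0},\dots,\pi_{i3}$.
This gives the remaining assertions.
\end{proof}

\subsection{Orders of vanishing}

\begin{lemma}\label{orders}
For $\xi\in k$, let $(a,b)=(\ord_\xi H_1,\ord_\xi H_2)$. If $\xi$ is regular,
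then $(a,b)$ is one of
\[
(0,0),\ (0,1),\ (1,0),\ (1,3),\ (2,1),\ (2,4),\ (3,3),\ (3,4).
\]
If $\xi$ is a conifold point, then $(a,b)$ is one of
$(0,0)$, $(1,0)$, $(1,2)$, $(2,2)$.
\end{lemma}

\begin{proof}
Modulo $p$ we have $H_i=\phi_i/\phi_i^p$, and $p$-th powers have derivative
zero. So $H_1$ satisfies \eqref{PFpsi}, and the pair $(H_1,H_2)$ satisfies
\eqref{YY}.

Let $\xi$ be regular. By Lemmas~\ref{eigen} and \ref{unitroot}, the vector
$V_i/\phi_i^p$ does not vanish at $\xi$. For $i=1$ its entries are
$H_1,\dots,H_1'''$, so $a\le3$. For $i=2$, Lemma~\ref{wronskian} gives
$b\le4$. The lowest term of \eqref{YY} at $\xi$ yields
\[
b(b-1)-2ab+2a(a-1)\equiv0\pmod p .
\]
For $a=0,1,2,3$, the two roots $b$ are those listed.

Let $\xi$ be a conifold point. The orders are the same at all five conifold
points, so $a,b<p$ by Lemma~\ref{hasse}. The lowest terms of \eqref{PFpsi}
and \eqref{YY} give
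\[
a(a-1)^2(a-2)\equiv0,\qquad b^2-2ab+2a(a-1)\equiv0\pmod p,
\]
which proves the second list.
\end{proof}

\subsection{The normal form and an auxiliary differential}

We return to characteristic zero. The function $Y=P^{1/2}y$ satisfies
\begin{equation}\label{normal}
Y''''+10UY''+10U'Y'+(3U''+9U^2+w)Y=0
\end{equation}
for rational functions $U$ and $w$. For $\partial=d/d\psi$, they lie in
$\bZ[\frac1{10}][\psi,\Delta^{-1}]$. For $\partial=\theta$, put
$X=5^5q/\delta$, so that $\theta X=X+X^2$. Substitution in \eqref{PFq} gives
\begin{equation}\label{Uw}
U=\frac4{25}X+\frac3{20}X^2,\qquad
w=-\frac{X(1+X)(46+255X+225X^2)}{2500}.
\end{equation}

We recall the classical transformation rules for \eqref{normal} under a
change of coordinate \cite{Wi}. The solution $Y$ transforms as a differential
of order $-3/2$, and $w$ as one of order $4$. The operator $\partial^2+U$
maps differentials of order $-1/2$ to those of order $3/2$. Define
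\[
u:=\frac{Y'}{2Y},\qquad
C:=\frac32\cdot\frac{(\partial^2+U)Y^{1/3}}{Y^{1/3}}
=u'+\frac23u^2+\frac32U .
\]
Then $C$ is a differential of order $2$. If $f$ has order $j$, then
\[
\nabla f:=Y^{-2j/3}(Y^{2j/3}f)'=f'+\frac{4j}3uf
\]
has order $j+1$. Expanding in terms of $u$, one finds that \eqref{normal} is
equivalent to
\begin{equation}\label{PI}
2\nabla^2C+4C^2+w=0 .
\end{equation}
This has the shape of the first Painlev\'e equation. In the classical
treatment of that equation, the energy is corrected by lower terms so that it
stays bounded at the poles \cite{GLS}. In the same spirit we set
\begin{equation}\label{rho}
\rho:=6804(\nabla C)^2+9072\,C^3+1028\,wC+3\nabla^2w .
\end{equation}
It is a differential of order $6$. Its versions for $\theta$ and for
$d/d\psi$ are therefore related by
\begin{equation}\label{cov}
\rho_\theta=(\psi/5)^6\rho_\psi .
\end{equation}

\begin{lemma}\label{key}
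Put $u_2=u'+u^2$ and $u_3=u''+3uu'+u^3$. Then
\begin{multline}\label{keyeq}
\rho'+8u\rho=-5760\,wu_3+1080\,w'u_2+(60w''-14880\,Uw)u\\
+3w'''+1542\,Uw'-8664\,U'w .
\end{multline}
\end{lemma}

\begin{proof}
The left side is $\nabla\rho$. By \eqref{PI}, the first two terms of
\eqref{rho} contribute $-6804\,w\nabla C$. Hence
\[
\nabla\rho=-5776\,w\nabla C+1028\,C\nabla w+3\nabla^3w .
\]
We substitute $\nabla w=w'+\frac{16}3uw$ and
\begin{align*}
\nabla C&=u''+4uu'+\tfrac{16}9u^3+\tfrac32U'+4uU,\\
3\nabla^3w&=3w'''+60uw''+\big(52u'+\tfrac{1184}3u^2\big)w'
+\big(16u''+\tfrac{1024}3uu'+\tfrac{2560}3u^3\big)w.
\end{align*}
Collecting terms gives \eqref{keyeq}.
\end{proof}

\subsection{Two expansions}\label{sec:exp}

Here $\partial=\theta$, and $u=\frac12\theta I_0/I_0-\frac14X$. The first
expansion is at the large radius point $X=0$.

\begin{lemma}\label{cusp}
We have
\begin{multline*}
-\frac{\rho_\theta}{X(1+X)^2}=\frac{69}{1250}+\frac{1370781}{4\cdot5^8}X
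+\Big(\frac{81}{125}+\frac{216\cdot1742591}{5^{12}}\Big)X^2\\
+\Big(\frac{27}{50}+\frac{216\cdot143113879}{5^{16}}\Big)X^3+O(X^4).
\end{multline*}
\end{lemma}

\begin{proof}
We have $\theta I_0/I_0=120q+212400q^2+465408000q^3+O(q^4)$ and
$5^5q=X/(1+X)$. The definitions then give the following series. All decimals
are exact.
{\small
\begin{align*}
u&=-0.2308X-0.00832512X^2+0.005075484672X^3+O(X^4),\\
3C&=0.0276X+0.03918656X^2+0.003414392832X^3+O(X^4),\\
9\nabla C&=0.0828X+0.26695872X^2+0.191656644608X^3+O(X^4),\\
-9\nabla^2w&=0.1656X+4.16871168X^2+19.002991781888X^3\\
&\qquad+33.6833387013472256X^4+O(X^5),\\
-\rho_\theta&=0.0552X+0.98769984X^2+3.999532670976X^3\\
&\qquad+5.9993546233135104X^4+O(X^5).
\end{align*}}%
It remains to divide by $X(1+X)^2$.
\end{proof}

All the series in \eqref{PI}--\eqref{keyeq} have coefficients in
$\bZ[\frac1{30}]$, so these identities can be reduced modulo $p$. By
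Lemma~\ref{hasse}, the reduction of $u$ is a rational function:
\begin{equation}\label{umodp}
u=\frac{\theta h_1}{2h_1}-\frac X4\quad\text{for }\partial=\theta,\qquad
u=\frac{H_1'}{2H_1}+\frac{\Delta'}{4\Delta}\quad\text{for }
\partial=\frac d{d\psi}.
\end{equation}
Hence so is the reduction of $\rho$. Our second expansion is that of this
rational function at the conifold point $X=\infty$.

\begin{lemma}\label{conifold}
Suppose that $H_1$ has even order at the conifold points. Then, modulo $p$,
\[
\rho_\theta=-\frac{27}{50}X^6-\frac{216}{125}X^5+O(X^4)
\qquad\text{at }X=\infty .
\]
\end{lemma}

\begin{proof}
The order $a$ is $0$ or $2$, by Lemma~\ref{orders}. Since
$\theta\delta/\delta=-X$, equation \eqref{umodp} gives
\[
u=-\frac{2a+1}4X+e+O(X^{-1})
\]
for some $e\in\bF_p$. By \eqref{Uw} and \eqref{rho}, we can write
$\rho_\theta=r_6X^6+r_5X^5+O(X^4)$. We compare the coefficients of $X^7$ and
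$X^6$ in \eqref{keyeq}.

For $a=0$, they give
\[
4r_6=-\tfrac{54}{25},\qquad
3r_5+(6+8e)r_6=-\tfrac{1053}{125}-\tfrac{108}{25}e .
\]
The terms in $e$ cancel, and we obtain the stated values.

For $a=2$, the coefficient of $X^3$ in \eqref{PI} reads
$-24e-\frac{74}5=0$, so $e=-\frac{37}{60}$. Equation \eqref{keyeq} gives
\[
-4r_6=\tfrac{54}{25},\qquad
-5r_5+(6+8e)r_6=\tfrac{24111}{25}+\tfrac{38772}{25}e ,
\]
which leads to the same values.
\end{proof}

\section{Proof of key propositions}\label{sec:proofs}

It remains to prove Propositions~\ref{P1}, \ref{P2} and \ref{P3}. In this
section a prime again denotes $d/d\psi$.

\subsection{Proof of Proposition~\ref{P1}}

Suppose that no regular point has $(a,b)=(0,1)$. By Lemma~\ref{orders}, we
then have $b\le3a$ at every point of $k$. The polynomials $H_1$ and $H_2$ are
monic and $\deg H_2=3\deg H_1$, so $H_2=H_1^3$. Thus $(W/I_0^3)^{p-1}=1$ in
$\bF_p[[q]]$. Since the constant term of $W/I_0^3$ is $1$, this forces
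$I_{1,1}\equiv I_0\pmod p$. The coefficients of $q$ and $q^2$ show that $p$
divides $650$ and $1322250$. Their greatest common divisor is $50$, a
contradiction. \qed

\subsection{Proof of Proposition~\ref{P2}}

The case $p=7$ is covered by Section~\ref{sec:ex}, so let $p\ge11$. By
Lemma~\ref{orders}, the zeros of $H_1$ have multiplicity at most three. We
therefore only have to exclude $\ell=3$ and $\ell=2$.

\subsubsection{Cubes}

Suppose that $H_1=g^3$ with $g$ monic of degree $n=(p-1)/3$. Then
$g=\psi^n(1+40\psi^{-5}+\cdots)$, where the second factor is a polynomial in
$\psi^{-5}$. The zeros of $g$ are simple. At each of them, \eqref{PFpsi}
reduces to $12(g')^2(3\Delta g''+\Delta'g')=0$. Hence $g$ divides
$3\Delta g''+\Delta'g'$. The quotient has degree at most three, and all its
exponents are congruent to $3$ modulo $5$. So there is a constant $c$ with
\[
3(\psi^5-5^5)g''+5\psi^4g'=c\,\psi^3g .
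\]
The coefficient of $\psi^{n+3}$ gives $c=3n^2+2n$. The coefficient of
$\psi^{n-2}$ then gives
\[
40(65-30n)=3\cdot5^5\,n(n-1).
\]
Since $n=-1/3$ in $\bF_p$, this says that $9000\equiv12500\pmod p$. Thus $p$
divides $3500$, which is impossible for $p\ge11$.

\subsubsection{Squares}

Suppose that $H_1$ is a square. Then all its zeros are exactly double.

We first show that the reduction of $\rho_\psi$ has no pole at a regular
point $\xi$. If $H_1(\xi)\ne0$, this is clear from \eqref{umodp}. Otherwise
put $s=\psi-\xi$ and $g=H_1^{1/2}\Delta^{1/4}\in k[[s]]$. The series $g$ has
a simple zero, and
\[
u=g'/g,\qquad u_2=g''/g,\qquad u_3=g'''/g .
\]
So the right side of \eqref{keyeq} has at most a simple pole. By \eqref{rho},
the order $j$ of a pole of $\rho_\psi$ is at most $6$. If $j\ge1$, then
$\rho_\psi'+8u\rho_\psi$ has a pole of order $j+1\ge2$, because
$u=s^{-1}+O(1)$ and $8-j\ne0$ in $k$. This is a contradiction.

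Now regard $\rho_\theta$ as a rational function of $X$. By \eqref{cov} it is
regular for $X\ne0,\infty$, and it vanishes to order at least $6$ in $\psi$
at $\psi=0$. As $1+X=1/\delta$ has order $5$ there, $\rho_\theta$ has at
least a double zero at $X=-1$. It also vanishes at $X=0$, by
Lemma~\ref{cusp}. Lemma~\ref{conifold} now shows that
\[
-\frac{\rho_\theta}{X(1+X)^2}=c_0+c_1X+\frac{81}{125}X^2+\frac{27}{50}X^3
\]
for some $c_0,c_1\in\bF_p$. Comparing with Lemma~\ref{cusp}, we see that $p$
divides both $1742591$ and $143113879$. These integers are coprime. Indeed,
the Euclidean algorithm gives the remainders
\begin{gather*}
221417,\ 192672,\ 28745,\ 20202,\ 8543,\ 3116,\ 2311,\ 805,\\
701,\ 104,\ 77,\ 27,\ 23,\ 4,\ 3,\ 1 .
\end{gather*}
Hence $H_1$ is not a square.

\subsubsection{Conclusion}

Suppose that $H_1$ has no regular zero. Then it is a constant multiple of
$\Delta^a$, with $5a=p-1$ and $a\le2$. This forces $a=2$, so $H_1$ is a
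square, which we have excluded. \qed

\subsection{Proof of Proposition~\ref{P3}}

As in Serre's argument for modular forms \cite{Se}, we use an
Artin--Schreier equation. We drop the index $i$. Divide \eqref{beta} by its
image under $\sigma$. The left side becomes $\lambda^{1-p}$. Using
\eqref{lambda} and $\widetilde H^\sigma\in\widetilde H^p+p\cA$, we get
\begin{equation}\label{AS}
\beta-\beta^p\in H^{-p-1}\,(\cA/p).
\end{equation}
If $H(\xi)\ne0$, the right side is regular at $\xi$, and $\beta\in k[[s]]$ by
Hensel's lemma.

Now suppose that $H$ has order $a\ge1$ at $\xi$ and that $\beta\in k((s))$.
Let $\cL$ be the monic operator over $\cA$ which annihilates $\phi$. It has
order $n=4$ for $i=1$, and order $n=5$ for $i=2$ by Lemma~\ref{wronskian}. In
both cases $a\le n-1$, by Lemma~\ref{orders}. By \eqref{AS}, a pole of
$\beta$ has order at most $a(p+1)/p<a+1$. Hence $H\beta\in k[[s]]$.

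The derivative of $\phi^{-p^2}$ is divisible by $p^2$, so $\cL$ annihilates
$(\phi^{1-p})^{1+p}$ modulo $p^2$. By \eqref{beta}, this means that
\[
p^{-1}\cL\big(\widetilde H^{1+p}\big)+\cL\big(H^{1+p}\beta\big)=0
\quad\text{in }k(\psi)^{\sep}.
\]
Let $\Lambda$ be the ring of Witt vectors of length two over $k$. Lift $\xi$
to $\Lambda$ and expand the elements of $\cA$ in $\Lambda[[s]]$. The last
equation says that
\[
\cL(E^{1+p})=0,\qquad E:=\widetilde H+pH\beta\in\Lambda[[s]].
\]
Write $E=s^a\eta+p\eta_1$ with $\eta,\eta_1\in\Lambda[[s]]$ and $\eta$ a
unit. Then $E^p=s^{ap}\eta^p$. So $E^{1+p}=s^{ap}f$, where
$f=\eta^pE\in\Lambda[[s]]$ has order $a$ modulo $p$.

For $P_j(m)=m(m-1)\cdots(m-j+1)$, we have
\[
s^{-ap}\frac{d^j}{ds^j}\,s^{ap+m}
=\Big(P_j(m)+ap\,\frac{dP_j}{dm}(m)\Big)s^{m-j}
\quad\text{in }\Lambda((s)).
\]
The terms $P_j(m)$ contribute the power series $\cL f$ to
$s^{-ap}\cL(s^{ap}f)$. The other terms depend only on $f$ modulo $p$. Their
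lowest power of $s$ is $s^{a-n}$, which arises only from $j=n$ and $m=a$. Its
coefficient is a unit times
\[
ap\,\frac{dP_n}{dm}(a)=\pm\,p\cdot a\cdot a!\,(n-1-a)!\,,
\]
and this is nonzero in $\Lambda$. Since $a-n<0$, the term cannot cancel
against $\cL f$. This contradicts $\cL(E^{1+p})=0$. \qed

\end{document}
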